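\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{conj*}{Conjecture}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{Primeness of skew power series rings via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $R$ be a complete filtered prime ring with a compatible skew derivation $(\sigma,\delta)$ such that $\sigma\delta=\delta\sigma$. Using non-commutative valuation theory, Jones and Woods proved that if $R$ has characteristic $p$ or $\delta=\sigma-\id$, then under further hypotheses the skew power series ring attached to some $p^N$th power of $(\sigma,\delta)$ is prime. We give a short, elementary proof by differentiating with respect to the variable. The only further hypothesis we need is that $\gr(R)$ is Noetherian. We obtain $N=0$ when $\delta=\sigma-\id$, and $N=1$ in characteristic $p$. An example shows that the latter cannot be lowered to $N=0$.
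\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $(\sigma,\delta)$ be a skew derivation on a prime ring $R$. A comparison of leading coefficients shows that the skew polynomial ring $R[x;\sigma,\delta]$ is prime. If $R$ is complete for a positive filtration which is preserved by $\sigma$ and raised by $\delta$, then the relation $xr=\sigma(r)x+\delta(r)$ also defines a ring structure on
\[
R[[x;\sigma,\delta]]=\Big\{\sum_{k\geq 0}r_kx^k : r_k\in R\Big\}.
\]
Here there are no leading coefficients. Lowest coefficients are no substitute, since the constant term of a product $fg$ involves every coefficient of $f$.

Letzter asked in \cite[3.19]{letzter} whether a $(\sigma,\delta)$-prime ideal of $R$ generates a $\sigma$-prime ideal of $R[[x;\sigma,\delta]]$, assuming that $\sigma$ extends to the larger ring. Motivated by Iwasawa algebras, Jones and Woods proposed the following for Noetherian $R$ and compatible $(\sigma,\delta)$ (see Definition \ref{defn: compatible}).

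\begin{conj*}[{\cite[Introduction]{JW1}}]
If $R$ is prime, then so is $R[[x;\sigma,\delta]]$.
\end{conj*}

Their main result \cite[Theorem A]{JW1} treats two classes of commuting skew derivations, and proves primeness after $(\sigma,\delta)$ has been replaced by an unspecified $p^N$th power. The proof builds a new filtration, with prime associated graded ring, on the Goldie quotient ring of $R$. It does so by carrying $(\sigma,\delta)$ through a construction of Ardakov \cite[Theorem C]{ardakov}, which involves microlocalisation, completion, a simple artinian quotient and a maximal order.

The sequels \cite{JW2,JW3} develop this method further. The closest result known to us is \cite[Theorem C]{JW3}. Under hypotheses on $\gr(R)$, it proves the conjecture in characteristic $p$ when $\delta$ is the inner $\sigma$-derivation given by a $\sigma$-fixed unit of $R$.

\subsection*{Results}

Let $p$ be a prime number. Our aim is a direct proof of the following form of the theorem of Jones and Woods. The filtration may take negative values, so the statement involves the \emph{bounded} skew power series ring $R^b[[x;\sigma,\delta]]$ of \S\ref{subsec: bounded}. For positive filtrations this is just $R[[x;\sigma,\delta]]$.

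\begin{letterthm}\label{A}
Let $R$ be a prime ring, complete for a separated filtration $w:R\to\mathbb{Z}\cup\{\infty\}$ with $\gr_w(R)$ Noetherian. Let $(\sigma,\delta)$ be a commuting skew derivation on $R$ which is compatible with $w$.
\begin{enumerate}[label=(\alph*)]
\item If $p=0$ in $R$, then $R^b[[x^{p^N};\sigma^{p^N},\delta^{p^N}]]$ is prime for every $N\geq 1$.
\item If $\delta=\sigma-\id$, then $R^b[[x;\sigma,\delta]]$ is prime. So is $R^b[[x_{(N)};\sigma^{p^N},\sigma^{p^N}-\id]]$ for every $N\geq 0$, where $x_{(N)}=(x+1)^{p^N}-1$.
\end{enumerate}
\end{letterthm}

\textit{Remarks.}
\begin{enumerate}[label=(\roman*),noitemsep]
\item This contains \cite[Theorem A]{JW1}, which gives each conclusion for some $N$. That theorem also assumes that $R$ is a $\mathbb{Z}_p$-algebra with $w(p^n)=nw(p)\geq n$, that $\gr_w(R)$ is commutative, and that $\gr_w(R)_{\neq 0}$ has a non-nilpotent element. We use none of these assumptions.
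\item As in \cite{JW1}, the symbols $x^{p^N}$ and $x_{(N)}$ name the variables of the bounded skew power series rings attached to the new skew derivations. In (a), one could instead take the closure of $R[x^{p^N};\sigma^{p^N},\delta^{p^N}]$ in $R^b[[x;\sigma,\delta]]$. The proof covers that ring too (Remark \ref{rk: weight}).
\end{enumerate}

Both parts of Theorem \ref{A} come from one statement, which is independent of the characteristic.

\begin{letterthm}\label{B}
Let $R$ be a ring, complete for a separated filtration $w:R\to\mathbb{Z}\cup\{\infty\}$ with $\gr_w(R)$ Noetherian. Let $(\sigma,\delta)$ be a commuting skew derivation with $w\circ\sigma=w$ and $\deg_w(\delta)>0$. Extend $\sigma$ to $S=R^b[[x;\sigma,\delta]]$ by $\sigma(x)=x$. If $R$ is $(\sigma,\delta)$-prime, then $S$ is $\sigma$-prime.
\end{letterthm}

The idea is as follows. It is easy to find a $\sigma$-prime ideal $P$ of $S$ with $P\cap R=0$. Taylor's formula recovers the coefficients of a series from its divided derivatives, so a non-zero series has a first divided derivative lying outside $P$. Modulo $P$, this derivative does the job of the missing leading coefficient.

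Several ingredients have earlier sources. Looking at the first derivative outside a prime ideal is the classical way to show that the largest differential ideal inside it is prime: see Dixmier \cite[Lemma 3.3.2]{dixmier} for derivations in characteristic $0$, and compare Seidenberg \cite{seidenberg} for higher derivations of commutative rings. Ardakov \cite{ardakov} uses divided power operators on Iwasawa algebras to show that ideals are induced from subgroups. The choice of $P$ and the systematic use of closed ideals are due to Letzter \cite[3.10, Theorem 3.17(i)]{letzter}. The use of conjugation by $1+x$ comes from \cite{venjakob} and \cite[Theorem 3.18]{letzter}. What we add is the use of the twisted translation $x\mapsto x+t$, $tr=\sigma(r)t$, to run the classical argument inside $S$, together with the short passage from $\sigma^p$-prime to prime in Proposition \ref{propn: orbits}.

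Our last result shows that the bound $N\geq 1$ in Theorem \ref{A}(a) is sharp, and that the conjecture above is false in general. It plays no part in the proof of Theorem \ref{A}.

\begin{letterthm}\label{C}
For every prime $p$, there is a positively filtered $\mathbb{F}_p$-algebra $R$ with a skew derivation $(\sigma,\delta)$, satisfying all the hypotheses of Theorem \ref{A} and of \cite[Theorem A]{JW1}, such that $R[[x;\sigma,\delta]]$ is not prime.
\end{letterthm}

\subsection*{Applications}

In \S\ref{subsec: applications} we deduce from Theorem \ref{B}:
\begin{enumerate}[noitemsep]
\item a positive answer to Letzter's question when $\sigma\delta=\delta\sigma$;
\item the primeness of ideals induced along $\mathbb{Z}_p$-extensions of uniform groups, for Iwasawa algebras over both $\mathbb{F}_p$ and $\mathbb{Z}_p$;
\item a short proof of \cite[Theorem C]{JW3}.
\end{enumerate}

\subsection*{Structure of the paper}

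In \S\ref{section: prelim} we construct $R^b[[x;\sigma,\delta]]$ and check that its ideals are closed. This material is standard, but we include the proofs. Theorem \ref{B} is proved in \S\ref{section: thm B} and Theorem \ref{A} in \S\ref{section: thm A}. These three sections rely only on the two textbook facts stated in \S\ref{subsec: ideals}. In particular, the auxiliary Theorems B and C of \cite{JW1} are neither used nor reproved. Theorem \ref{C} and the applications occupy \S\ref{section: examples}.

\section{Preliminaries}\label{section: prelim}

\subsection{Skew derivations and invariant ideals}\label{subsec: ideals}

Rings have an identity, ideals are two-sided unless stated otherwise, and Noetherian means left and right Noetherian. We will use the following facts about a Noetherian ring $A$.
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item For any automorphism $\alpha$ of $A$, the ring $A[X;\alpha]$ is Noetherian \cite[Theorem 1.2.9(iv)]{MR}.
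\item $A$ has finitely many minimal prime ideals, and some finite product of them, with repetitions allowed, is zero \cite[Theorem 3.4]{GW}.
\end{enumerate}

A \emph{skew derivation} $(\sigma,\delta)$ on $R$ consists of an automorphism $\sigma$ and an additive map $\delta$ such that $\delta(rs)=\delta(r)s+\sigma(r)\delta(s)$. We call it \emph{commuting} if $\sigma\delta=\delta\sigma$. In that case, induction on $n$ gives
\begin{equation}\label{eqn: binomial}
x^nr=\sum_{k=0}^n\binom{n}{k}\sigma^k\delta^{n-k}(r)\,x^k\qquad\text{in }R[x;\sigma,\delta].
\end{equation}
If $p=0$ in $R$ and $q$ is a power of $p$, this reads $x^qr=\sigma^q(r)x^q+\delta^q(r)$. Hence $(\sigma^q,\delta^q)$ is again a commuting skew derivation.

\begin{defn}
An ideal $I$ is a \emph{$\sigma$-ideal} if $\sigma(I)=I$, and a \emph{$(\sigma,\delta)$-ideal} if also $\delta(I)\subseteq I$. A non-zero ring is \emph{$\sigma$-prime} if any two non-zero $\sigma$-ideals have non-zero product, and \emph{$(\sigma,\delta)$-prime} if the same holds for $(\sigma,\delta)$-ideals. A $\sigma$-ideal or $(\sigma,\delta)$-ideal is given the same name when the quotient by it has the corresponding property.
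\end{defn}

A prime ring is clearly $(\sigma,\delta)$-prime for every skew derivation $(\sigma,\delta)$.

\subsection{Filtrations}

A \emph{filtration} on a ring $A$ is a function $v:A\to\frac12\mathbb{Z}\cup\{\infty\}$ such that
\[
v(1)=0,\qquad v(f-g)\geq\min\{v(f),v(g)\},\qquad v(fg)\geq v(f)+v(g).
\]
All our filtrations are \emph{separated}, meaning that $v(f)=\infty$ exactly when $f=0$. The associated graded ring is $\gr_v(A)=\bigoplus_\lambda\{v\geq\lambda\}/\{v>\lambda\}$. The \emph{symbol} $\gr(f)$ of an element $f\neq 0$ is its class in degree $v(f)$. For an additive map $d:A\to A$, put $\deg_v(d)=\inf_{f\neq 0}\{v(d(f))-v(f)\}$.

\begin{defn}\label{defn: compatible}
Following \cite{JW1}, we call $(\sigma,\delta)$ \emph{compatible} with a filtration $w$ if both $\sigma-\id$ and $\delta$ have positive degree. This forces $w\circ\sigma=w$.
\end{defn}

The next lemma is well known; see \cite[Chapter II]{LVO}.

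\begin{lem}\label{lem: closed}
If $A$ is complete for a filtration $v$ and $\gr_v(A)$ is Noetherian, then $A$ is Noetherian and its one-sided ideals are closed.
\end{lem}

\begin{proof}
Let $I$ be a left ideal with closure $\overline{I}$. The symbols of the non-zero elements of $I$ span a left ideal of $\gr_v(A)$, which is generated by the symbols of finitely many elements $g_i\in I$. Any non-zero $f\in\overline{I}$ has the same symbol as some element of $I$. So there exist $s_i\in A$ with
\[
v(s_i)\geq v(f)-v(g_i)\qquad\text{and}\qquad v\Big(f-\sum_i s_ig_i\Big)\geq v(f)+\tfrac12.
\]
The remainder $f-\sum s_ig_i$ again lies in $\overline{I}$, so we may repeat this step. The successive coefficients of each $g_i$ tend to $0$, and summing them gives $f\in\sum Ag_i$. Hence $\overline{I}=I=\sum Ag_i$. Right ideals are treated in the same way.
\end{proof}

\subsection{Bounded skew power series rings}\label{subsec: bounded}

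From here until the end of \S\ref{section: thm B}, we make the following assumption.

\textbf{Assumption:} $R$ is complete for a filtration $w:R\to\mathbb{Z}\cup\{\infty\}$ with $\gr_w(R)$ Noetherian, and $(\sigma,\delta)$ is a commuting skew derivation with $w\circ\sigma=w$ and $\deg_w(\delta)>0$.

Fix $c\in\frac12\mathbb{Z}$ with $0<c<\deg_w(\delta)$, and define
\[
S=\Big\{\sum_{k\geq 0}r_kx^k : r_k\in R,\ w(r_k)+ck\to\infty\Big\},\qquad
v\Big(\sum_{k\geq 0} r_kx^k\Big)=\min_k\{w(r_k)+ck\}.
\]
The choice $c=\frac12$ is always allowed, and then $S$ is the \emph{bounded skew power series ring} $R^b[[x;\sigma,\delta]]$ of \cite{JW1}. Other values of $c$ are needed only for Remark \ref{rk: weight}.

\begin{propn}\label{propn: S}
The multiplication of $B=R[x;\sigma,\delta]$ extends uniquely to a continuous multiplication on $S$, for which $v$ is a complete filtration. The ring $S$ is Noetherian, and its ideals are closed.
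\end{propn}

\begin{proof}
For $r\in R$ and $g=\sum r_kx^k\in B$, we have $v(rg)\geq w(r)+v(g)$. Since $xg=\sum\sigma(r_k)x^{k+1}+\sum\delta(r_k)x^k$, we also have $v(xg)\geq c+v(g)$. Together these give $v(fg)\geq v(f)+v(g)$ for all $f\in B$, so $v$ is a filtration on $B$. As $R$ is complete, $S$ is the completion of $B$ for $v$. This proves the first statement.

The ring $\gr_v(S)=\gr_v(B)$ is a free left $\gr_w(R)$-module on the powers of $X=\gr(x)$. For $r\neq0$ we have $w(\delta(r))>w(r)+c$, and so $X\gr(r)=\gr(\sigma(r))X$. Thus $\gr_v(S)=\gr_w(R)[X;\overline{\sigma}]$, where $\overline{\sigma}$ is the automorphism induced by $\sigma$. Now apply (F1) and Lemma \ref{lem: closed}.
\end{proof}

\begin{rk}\label{rk: extend}
Let $\alpha$ be an automorphism of $R$ which preserves $w$ and commutes with $\sigma$ and $\delta$. Applying $\alpha$ to coefficients respects the relations $xr=\sigma(r)x+\delta(r)$ and preserves $v$. It therefore defines automorphisms of $B$ and of $S$, which we also call $\alpha$. In particular, this applies to $\alpha=\sigma$.
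\end{rk}

\section{Extending invariant prime ideals}\label{section: thm B}

\subsection{Divided derivatives}

For $n\geq 0$, define an additive map $D_n:S\to S$ by
\[
D_n\Big(\sum_{m\geq 0}r_mx^m\Big)=\sum_{m\geq n}\binom{m}{n}r_mx^{m-n}.
\]
It is continuous, since $v(D_nf)\geq v(f)-cn$, and it commutes with $\sigma$. Note that $D_0=\id$.

\begin{lem}\label{lem: calculus}
Let $f=\sum r_mx^m$ and $g$ be elements of $S$.
\begin{enumerate}[label=(\roman*)]
\item (Leibniz rule.) $\displaystyle D_n(fg)=\sum_{i+j=n}D_i(f)\,\sigma^i(D_jg)$ for all $n\geq 0$.
\item (Taylor's formula.) $\displaystyle r_k=\sum_{n\geq k}\binom{n}{k}D_n(f)\,(-x)^{n-k}$ for all $k\geq 0$, and the sum converges in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By continuity, we may assume that $f,g\in B$. In the skew polynomial ring $B[t;\sigma]$ we have $tx=xt$ and
\[
(x+t)r=\sigma(r)(x+t)+\delta(r)\qquad(r\in R).
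\]
So there is a ring homomorphism $\phi:B\to B[t;\sigma]$ which fixes $R$ and sends $x$ to $x+t$. By the binomial theorem, $\phi(f)=\sum_n D_n(f)t^n$. Now compare coefficients of $t^n$ in $\phi(fg)=\phi(f)\phi(g)$.

(ii) The $n$th term has value at least $\min_{m\geq n}\{w(r_m)+cm\}-ck$. This tends to $\infty$ with $n$, so the sum converges, and its coefficients can be computed term by term. For $m\geq k$, its coefficient of $x^{m-k}$ is
\[
\sum_{n=k}^m(-1)^{n-k}\binom{n}{k}\binom{m}{n}r_m=\binom{m}{k}\sum_{l=0}^{m-k}(-1)^l\binom{m-k}{l}r_m.
\]
This equals $r_k$ if $m=k$, and $0$ otherwise.
\end{proof}

\subsection{Criterion for $\sigma$-primeness}

\emph{Proof of Theorem \ref{B}.}

\textbf{Step 1.} Choose $P$ maximal among the $\sigma$-ideals of $S$ with $P\cap R=0$. Suppose that $I'$ and $J'$ are $\sigma$-ideals strictly containing $P$. Then $I'\cap R$ and $J'\cap R$ are non-zero, and they are $(\sigma,\delta)$-ideals of $R$ because $\delta(r)=xr-\sigma(r)x$. Their product is therefore non-zero, and so
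\begin{equation}\label{eqn: P prime}
I'J'\not\subseteq P.
\end{equation}

\textbf{Step 2.} Let $I$ be a non-zero $\sigma$-ideal of $S$. The ideal $P$ is closed by Proposition \ref{propn: S}. So if $D_nf\in P$ for all $n$, then Taylor's formula puts every coefficient of $f$ in $P\cap R=0$. Hence there is a least $m\geq 0$ with $D_m(I)\not\subseteq P$.

For $f\in I$ and $s\in S$, the Leibniz rule and the minimality of $m$ give
\[
D_m(sf)\equiv s\,D_m(f),\qquad D_m(fs)\equiv D_m(f)\,\sigma^m(s)\pmod P.
\]
Since $\sigma$ is bijective and commutes with $D_m$, it follows that $I'=D_m(I)+P$ is a $\sigma$-ideal. It strictly contains $P$.

\textbf{Step 3.} Let $J$ be another non-zero $\sigma$-ideal, and define $n$ and $J'=D_n(J)+P$ in the same way. Take $f\in I$ and $g\in J$. In the Leibniz expansion of $D_{m+n}(fg)$, each term with $(i,j)\neq(m,n)$ has $i<m$ or $j<n$, and so lies in $P$. Therefore
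\[
D_{m+n}(fg)\equiv D_m(f)\,D_n(\sigma^m(g))\pmod P.
\]
As $\sigma^m(J)=J$, this shows that $I'J'\subseteq D_{m+n}(IJ)+P$. By \eqref{eqn: P prime}, we must have $IJ\neq 0$.\qed

\begin{cor}\label{cor: iwasawa type}
If $R$ is $(\sigma,\delta)$-prime and $\delta=\sigma-\id$, then $S$ is prime.
\end{cor}

\begin{proof}
The element $1+x$ has inverse $\sum_k(-x)^k$ in $S$. It commutes with $x$, and $(1+x)r=\sigma(r)(1+x)$ for $r\in R$. So $\sigma$ acts on $S$ as conjugation by $1+x$, and every ideal of $S$ is a $\sigma$-ideal. Now apply Theorem \ref{B}.
\end{proof}

\section{Minimal prime ideals}\label{section: thm A}

\subsection{From $\sigma^p$-prime to prime}

For the rings in Theorem \ref{A}(a), the automorphism $\sigma^{p^N}$ need not be inner. However, it has a $p$th root, and this turns out to be enough.

\begin{propn}\label{propn: orbits}
Let $T$ be a Noetherian filtered ring whose ideals are closed. Let $\sigma$ be an automorphism of $T$ such that $\sigma^{p^k}(f)\to f$ as $k\to\infty$, for each $f\in T$. If $T$ is $\sigma^q$-prime for some multiple $q$ of $p$, then $T$ is prime.
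\end{propn}

\begin{proof}
By (F2), there are minimal primes $P_i$ with $P_1\cdots P_l=0$. The $\sigma^q$-ideals $\bigcap_{n\in\mathbb{Z}}\sigma^{qn}(P_i)$ then have product zero, so one of them is zero. Thus some minimal prime $P$ satisfies
\begin{equation}\label{eqn: orbit}
\bigcap_{n\in\mathbb{Z}}\sigma^{qn}(P)=0.
\end{equation}
This intersection is finite, because $\sigma$ permutes the finitely many minimal primes. So the minimal prime $\sigma(P)$ contains, and hence equals, some $\sigma^{qn}(P)$. That is, $\sigma^{qn-1}(P)=P$.

Again by finiteness, there is a minimal prime $P'$ with $\sigma^{p^k}(P)=P'$ for infinitely many $k$. Since $P'$ is closed, taking limits along these $k$ gives $P\subseteq P'$, and so $P=P'$. Hence $\sigma^{p^k}(P)=P$ for some $k$.

The integers $qn-1$ and $p^k$ are coprime, so $\sigma(P)=P$. Now \eqref{eqn: orbit} says that $P=0$.
\end{proof}

\subsection{Proof of the main result}

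\emph{Proof of Theorem \ref{A}.}
\begin{enumerate}[label=(\alph*)]
\item Let $q=p^N$ with $N\geq 1$, and put $T=R^b[[x^q;\sigma^q,\delta^q]]$. The skew derivation $(\sigma^q,\delta^q)$ satisfies the assumption of \S\ref{subsec: bounded}. So $T$ is Noetherian with closed ideals by Proposition \ref{propn: S}, and it is $\sigma^q$-prime by Theorem \ref{B}.

Since $\sigma$ commutes with $\sigma^q$ and $\delta^q$, Remark \ref{rk: extend} shows that $\sigma$ itself acts on $T$ coefficientwise. In characteristic $p$ we have $\sigma^{p^k}-\id=(\sigma-\id)^{p^k}$. By compatibility, this map has degree at least $p^k$ on $R$, and therefore on $T$. Thus $\sigma^{p^k}(f)\to f$ for all $f\in T$, and $T$ is prime by Proposition \ref{propn: orbits}.

\item The case $N=0$ is Corollary \ref{cor: iwasawa type}. For any $q\geq 1$, the map $\sigma^q-\id=(\sigma-\id)(\id+\sigma+\dots+\sigma^{q-1})$ has positive degree. So the same corollary applies to $(\sigma^q,\sigma^q-\id)$.\qed
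\end{enumerate}

\begin{rk}\label{rk: weight}
In (a) we have $\deg_w(\delta^q)\geq q$, so the proof applies equally with $c=q/2$ in place of $c=\frac12$. With that choice, $T$ is the closure of $R[x^q;\sigma^q,\delta^q]$ in $R^b[[x;\sigma,\delta]]$. The two choices give the same ring when $w$ is positive.
\end{rk}

\section{Examples}\label{section: examples}

\subsection{Constructing a non-prime skew power series ring}

We first find a skew polynomial ring over a matrix algebra in which $x^p=z^p-z$ for a central element $z$. This equation for $z$ splits after completion. We then choose an order on which the skew derivation is compatible with the filtration.

\emph{Proof of Theorem \ref{C}.}

\textbf{Step 1.} Let $E\cong M_p(\mathbb{F}_p)$ be the algebra of linear endomorphisms of $\mathbb{F}_p[Y]/(Y^p-1)$. Let $a\in E$ be $d/dY$, and let $b\in E$ be multiplication by $Y$. Then $ab-ba=1$, $a^p=0$ and $b^p=1$. Define a skew derivation on $E$ by
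\[
\sigma(e)=b^{-1}eb,\qquad \delta(e)=ae-\sigma(e)a.
\]
Since $\sigma(a)=a+b^{-1}$, we have $(\sigma\delta-\delta\sigma)(e)=b^{-1}\sigma(e)-\sigma^2(e)b^{-1}=0$. So $(\sigma,\delta)$ is commuting.

In $E[x;\sigma,\delta]$ we have $(x-a)e=\sigma(e)(x-a)$ for all $e\in E$. Hence $z=b(x-a)$ commutes with $E$. It then commutes with $x=a+b^{-1}z$, so it is central.

If $y$ is any element with $yb-by=1$, then induction gives the familiar Weyl algebra identity $b^ny^n=(by)(by-1)\cdots(by-n+1)$. For $n=p$ this becomes $y^p=(by)^p-by$. We may take $y=a$, and also $y=x$, because $\sigma(b)=b$ and $\delta(b)=1$. Since $bx=ba+z$ with $z$ central, we obtain
\begin{equation}\label{eqn: AS}
x^p=a^p+z^p-z=z^p-z.
\end{equation}
In particular $x^p$ is central. As $\sigma^p=\id$, equation \eqref{eqn: binomial} now gives $\delta^p=0$. Also $(\sigma-\id)^p=0$.

\textbf{Step 2.} Let $E_j$ be the subspace of $E$ killed by every composite of $j$ maps taken from $\{\sigma-\id,\delta\}$. Then $0=E_0\subseteq E_1\subseteq\cdots$, and both maps send $E_j$ into $E_{j-1}$. By Step 1, $E_j=E$ for $j\geq 2p$. Extend $\sigma$ and $\delta$ coefficientwise to $E[[\pi]]$, where $\pi$ is a central variable, and put
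\[
L=\Big\{\sum_{j\geq 1}e_j\pi^{2p+j}:e_j\in E_j\Big\},\qquad R=\mathbb{F}_p[[\pi]]+L.
\]
Then $L$ is an $\mathbb{F}_p[[\pi]]$-module with $\pi^{4p}E[[\pi]]\subseteq L\subseteq\pi^{2p+1}E[[\pi]]$. Hence $L^2\subseteq\pi L$, so $R$ is a ring and $R/\pi R$ is commutative.

The ring $R$ is prime, because it contains a non-zero ideal of the prime ring $E[[\pi]]$. It is free of finite rank over $\mathbb{F}_p[[\pi]]$, so it is Noetherian and complete for the $\pi R$-adic filtration $w$. The graded ring $\gr_w(R)$ is a polynomial ring in $\gr(\pi)$ over the finite commutative ring $R/\pi R$. It is therefore commutative and Noetherian, with a non-nilpotent element of degree $1$.

Both $\sigma-\id$ and $\delta$ are $\mathbb{F}_p[[\pi]]$-linear, kill $1$, and send $L$ into $\pi L$. Together with $\sigma^p=\id$, this shows that $(\sigma,\delta)$ restricts to a skew derivation of $R$ compatible with $w$. So all the required hypotheses hold.

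\textbf{Step 3.} For $k\geq 1$, let $z_k=z+x^p+x^{p^2}+\dots+x^{p^k}$, a central element of $E[x;\sigma,\delta]$. By \eqref{eqn: AS},
\[
\prod_{i\in\mathbb{F}_p}(z_k-i)=z_k^p-z_k=x^{p^{k+1}}.
\]
For each $i\in\mathbb{F}_p$, the elements $\pi^{4p}(z_k-i)$ lie in the centre of $R[x;\sigma,\delta]$. As $k\to\infty$, they converge to a central element $h_i$ of $R[[x;\sigma,\delta]]$. The coefficient of $x$ in $h_i$ is $\pi^{4p}b$, so $h_i\neq 0$. However,
\[
\prod_{i\in\mathbb{F}_p}h_i=\lim_{k\to\infty}\pi^{4p^2}x^{p^{k+1}}=0.
\]
Non-zero central elements of a prime ring are not zero divisors, so $R[[x;\sigma,\delta]]$ is not prime.\qed

\subsection{Applications}\label{subsec: applications}

\begin{ex}\label{ex: letzter}
In the setting of \cite{letzter}, a ring $A$ is complete and separated for the $\mathfrak{i}$-adic filtration of an ideal $\mathfrak{i}$, and $\gr(A)$ is Noetherian. The skew derivation satisfies $\sigma(\mathfrak{i})=\mathfrak{i}$, $\delta(A)\subseteq\mathfrak{i}$ and $\delta(\mathfrak{i})\subseteq\mathfrak{i}^2$, so that $\delta(\mathfrak{i}^n)\subseteq\mathfrak{i}^{n+1}$ for all $n$.

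Let $T=A[[x;\sigma,\delta]]$, and let $Q$ be a $(\sigma,\delta)$-prime ideal of $A$. By \cite[2.5(iv), Lemma 3.14]{letzter}, the induced filtration on $A/Q$ is complete and separated with Noetherian graded ring, and $QT$ is an ideal with $T/QT\cong(A/Q)[[x;\sigma,\delta]]$. If $\sigma\delta=\delta\sigma$, then Theorem \ref{B} shows that $QT$ is $\sigma$-prime. This answers \cite[3.19]{letzter} for commuting skew derivations. If $\delta=\sigma-\id$, then $QT$ is prime by Corollary \ref{cor: iwasawa type}.
\end{ex}

\begin{ex}
Take $k=\mathbb{F}_p$ or $\mathbb{Z}_p$. Let $H$ be a closed normal subgroup of a uniform pro-$p$ group $G$ with $G/H\cong\mathbb{Z}_p$, and let $g\in G$ lift a topological generator of $G/H$. The Iwasawa algebras satisfy $kG=kH[[g-1;\sigma,\sigma-\id]]$, where $\sigma$ is conjugation by $g$ (see \cite{venjakob} and \cite[3.5(i)]{letzter}).

The group $H$ is uniform, so $kH$ is complete for the powers of its maximal ideal $\mathfrak{m}$, with Noetherian graded ring \cite[Chapter 7]{DDMS}. Since $[G,H]\subseteq G^p\cap H=H^p$, we have $(\sigma-\id)(kH)\subseteq\mathfrak{m}^2$. Example \ref{ex: letzter} now shows that $QkG$ is prime for every $G$-prime (that is, $\sigma$-prime) ideal $Q$ of $kH$. For $k=\mathbb{F}_p$, this is a case of \cite[Theorem D]{JW3}.
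\end{ex}

\begin{ex}
In Theorem \ref{B}, suppose that $w$ is positive and that $\delta(r)=ur-\sigma(r)u$ for a unit $u\in R$ with $\sigma(u)=u$. Then $\delta(u)=0$, so $u$ commutes with $x$. The element $x-u=-u(1-u^{-1}x)$ is a unit of $S$, and $(x-u)r=\sigma(r)(x-u)$ for $r\in R$. As in Corollary \ref{cor: iwasawa type}, the automorphism $\sigma$ is inner on $S$, so $S$ is prime. This recovers \cite[Theorem C]{JW3}, without the assumption that $\gr_w(R)$ is finite over a central subring.
\end{ex}

\end{document}
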